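\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\newtheorem{teor}{Theorem}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\newtheorem*{Definition}{Definition}

\begin{document}

\title[Gluing arbitrary vacuum initial data]{Gluing arbitrary vacuum initial data along submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the connected sum along a compact submanifold of codimension at least three can be performed on every solution of the vacuum Einstein constraint equations, with smooth convergence to the original data away from the submanifold. Nothing is assumed on the mean curvature, the asymptotics, the symmetries or the induced metrics, and the neck may be replaced by any compact manifold with the same boundary. The gluing can be localized in any neighborhood without causal Killing initial data. We also give a version preserving constant mean curvature, and we prove that the statement fails in codimension two.
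\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An initial data set is a manifold $M$ of dimension $m\ge3$, possibly disconnected, with a pair $x=(g,\Pi)$ formed by a Riemannian metric and a symmetric $2$-tensor. All data are smooth, and $M$ has no boundary unless we say otherwise. We fix $\Lambda\in\R$, write $\tau=\tr_g\Pi$, and define the constraint map $\Phi(x)=(\rho,J)$ by
\[
2\rho=R_g-|\Pi|_g^2+\tau^2-2\Lambda,\qquad J=\dv_g\Pi-d\tau .
\]
The data are \emph{vacuum} if $\Phi(x)=0$, and CMC if $\tau$ is constant. A \emph{KID} of vacuum data is a pair $(N,Y)$, a function and a vector field, in the kernel of the formal adjoint of $D\Phi_x$ for the pairing
\begin{equation}\label{pairing}
\int\big(N\rho+J(Y)\big)\,dvol_g .
\end{equation}
KIDs are the lapses and (up to sign) the shifts of the Killing fields of the development \cite{Mo,BC}. We call a KID \emph{causal} if it is nontrivial and $N\ge|Y|$ everywhere on its domain.

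We recall the conformal method. Let
\[
q=\tfrac{m+2}{m-2},\qquad b_m=\tfrac{4(m-1)}{m-2},\qquad \Theta=\tfrac{m-1}{m}\tau^2-2\Lambda ,
\]
let $\sigma$ be the trace free part of $\Pi$, and let $LX$ be the trace free part of $\mathcal L_Xg$. For $u>0$ and a trace free tensor $S$, the data
\begin{equation}\label{york}
\tilde g=u^{4/(m-2)}g,\qquad \tilde\Pi=u^{-2}S+\tfrac{\tau}{m}\,\tilde g
\end{equation}
have mean curvature $\tau$ and satisfy
\begin{equation}\label{lich}
\begin{aligned}
2u^q\tilde\rho&=-b_m\Delta_gu+R_gu+\Theta u^q-|S|^2u^{-q-2},\\
u^{q+1}\tilde J&=\dv_gS-\tfrac{m-1}{m}u^{q+1}d\tau .
\end{aligned}
\end{equation}

\subsection{Global gluing}

Connected sums of vacuum data at points were constructed by Isenberg, Mazzeo and Pollack \cite{IMP}. Mazzieri \cite{Ma} replaced the points by a submanifold of codimension at least three in compact manifolds. Delay and Mazzieri \cite[Theorem 1]{DM} extended this to asymptotically Euclidean (AE) and asymptotically hyperbolic (AH) summands. Their theorem assumes that
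\begin{itemize}
\item both summands are CMC, with the same $\tau$;
\item each summand is compact, AE or AH;
\item a compact summand has no conformal Killing field, and has $\Pi\not\equiv0$;
\item the two copies of the submanifold are isometric.
\end{itemize}
We remove all four assumptions, and allow more general changes of topology.

Let $K\subset M$ be a compact submanifold, and $\Sigma$ its unit normal sphere bundle. A \emph{filling} is a compact manifold $Z$ without closed components, together with a diffeomorphism $\partial Z\cong\Sigma$. Replacing $K$ by $\Sigma$ and attaching $Z$ gives a manifold $M_Z$, which contains $M\setminus K$ as an open subset. Suppose that $K=K_1\sqcup K_2$, and that the normal bundles of $K_1$ and $K_2$ are identified by an isomorphism covering a diffeomorphism $K_1\to K_2$. With $Z=\Sigma_1\times[0,1]$ we then obtain the \emph{generalized connected sum} of \cite{Ma,DM}.

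\begin{Definition}
A \emph{gluing} of vacuum data $x$ on $M$ with the filling $Z$ is a sequence of vacuum data on $M_Z$ which converges to $x$ in $C^\infty$ on the compact subsets of $M\setminus K$.
\end{Definition}

Our strategy avoids all analysis on a degenerating neck. We first create a small positive energy density near $K$. We use it to change the topology by an explicit construction, at the price of some matter on the neck. Then, on the now fixed manifold, we replace the matter by gravitational waves of high frequency. Finally we attach the result to the original data, using further waves to cancel the obstructions due to KIDs. Our main result is the following.

\begin{teor}[Unconditional gluing]\label{T1}
Let $(M,g,\Pi)$ be any vacuum initial data set, and $K\subset M$ a compact submanifold of codimension at least three. Then a gluing exists for every filling $Z$. In particular, any two vacuum data sets with the same $\Lambda$ can be glued along any two such submanifolds with isomorphic normal bundles.
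\end{teor}

The glued data equal $x$ outside a compact set, except on the non compact components which carry a causal KID. On those components Theorem \ref{T1} gives no control at infinity. The next result does give such control for the data considered in \cite{DM}, and it keeps the mean curvature constant. The terms AE and AH are meant as in \cite[Section 3]{DM}; in particular $\tau=0$ in the AE case and $\tau=m$ in the AH case.

\begin{teor}[CMC gluing]\label{T2}
Let $\Lambda=0$, and let $(M,g,\Pi)$ be vacuum with constant mean curvature $\tau$, each component being closed, AE or AH. Assume that no component is closed and Ricci flat with $\Pi=0$. Let $K$ be compact of codimension at least three. If $\tau\ne0$, let $Z$ be any filling; if $\tau=0$, let $M_Z$ be a generalized connected sum. Then there is a gluing by data of mean curvature $\tau$, whose ends are AE or AH as those of $M$.
\end{teor}

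This contains the existence and convergence statements of \cite[Theorem 1]{DM}, without the assumptions on conformal Killing fields and on the metrics of $K_1$, $K_2$. The remaining exception cannot be dropped, because $T^m\sharp T^m$ has no metric with $R\ge0$.

\subsection{Localized gluing}

In \cite[Theorem 2]{DM} the gluing is localized under the four assumptions above, provided a shell around $K$ has no KIDs. When $K$ is finite, the localized gluings of Chru\'sciel, Isenberg and Pollack \cite{CIP} and of Hintz \cite{Hi} need no CMC condition, but they too assume that there are no KIDs. We only exclude the causal ones.

\begin{teor}[Localized gluing]\label{T3}
Let $(M,g,\Pi)$ be vacuum, and let $K$ be a compact submanifold of codimension at least three. Let $U$ be an open neighborhood of $K$, no component of which carries a causal KID. Then for every filling there is a gluing by data equal to $(g,\Pi)$ outside a compact subset of $U$.
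\end{teor}

For instance, this applies to every connected open subset of a Schwarzschild slice which meets the black hole region. The hypothesis cannot be dropped: by the rigidity in the positive energy theorem, the topology of $(\R^3,\delta,0)$ cannot be changed by a compactly supported modification \cite{CIP}.

Theorem \ref{T3} also yields a localized gluing along non compact submanifolds, a problem raised in the last section of \cite{DM}.

\begin{cor}\label{C4}
Let $K_1,K_2$ be disjoint properly embedded submanifolds of codimension at least three in a vacuum data set, with isomorphic normal bundles. Let $U$ be a neighborhood of $K_1\cup K_2$, no open subset of which carries a causal KID. Then the generalized connected sum carries vacuum data equal to the original ones outside $U$.
\end{cor}

\subsection{The codimension}

The only hypothesis left in Theorem \ref{T1} is sharp in every dimension.

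\begin{teor}[Codimension two]\label{T5}
Let $K_1,K_2$ be disjoint compact submanifolds of codimension two in a vacuum data set, with isomorphic normal bundles. Assume that $K_1$ has a finite cover which is spin; this always holds if $m\le5$. Then there is no gluing on the generalized connected sum.
\end{teor}

Several of our tools have a long history. The neck is that of Gromov and Lawson \cite{GL}; see \cite{FHH} for a recent surgery construction with a remark on initial data. Hiding topology in a region with large umbilic $\Pi$ goes back to Witt \cite{Wi}. That short waves act as null dust is due to Choquet-Bruhat \cite{CB}, see also Burnett \cite{Bu}. Such waves were used for the constraints by Touati \cite{To}, and for local prescription of the scalar curvature by Touati and Wan \cite{TW}. The idea of cancelling linear obstructions by the quadratic effect of waves comes from the obstruction-free gluing near Minkowski space of Czimek and Rodnianski \cite{CR} and of Mao, Oh and Tao \cite{MOT}. We prove below the forms of these ideas that we need.

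\section{The geometric construction}

For an open set $O\supset K$ we write $O_Z=(O\setminus K)\cup Z$. By the uniqueness of tubular neighborhoods, a change of the metric used to define $M_Z$ amounts to a diffeomorphism which is the identity outside an arbitrarily small neighborhood of $Z$.

\begin{prop}\label{surgery}
Let $K$ be compact of codimension at least three, and let $(g,\Pi)$ satisfy $\rho>0$ and $J=0$ on a neighborhood $O$ of $K$. Let $\tau_0\in\R$ and $\Theta_0=\frac{m-1}{m}\tau_0^2-2\Lambda$. Assume either that $\Theta_0>0$, or that $\Theta_0=0$ and $M_Z$ is a generalized connected sum. Then $M_Z$ carries data $(\hat g,\hat\Pi)$, equal to $(g,\Pi)$ outside a compact subset of $O_Z$, such that
\begin{equation}\label{strict}
\hat\rho>2m|\hat J|\quad\text{on }O_Z .
\end{equation}
If $\tau\equiv\tau_0$, the new data have mean curvature $\tau_0$.
\end{prop}

\begin{proof}
Let $r$ be the distance to $K$, and write $g=dr^2+g_r$, where $g_r$ is a metric on $\Sigma$. Near a component of codimension $n$, the level sets of $r$ have $n-1$ principal curvatures $1/r+O(1)$, and the others are bounded. Their mean curvature and scalar curvature are therefore
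\begin{equation}\label{tube}
H=\frac{n-1}{r}+O(1),\qquad R_{g_r}=\frac{(n-1)(n-2)}{r^2}+O(r^{-1}).
\end{equation}
Consider $\hat g=dt^2+g_{r(t)}$ and put $z=1-\dot r^2$. A metric $dt^2+\gamma_t$, whose slices have second fundamental forms $A_t$, has $R=R_{\gamma_t}-2\partial_tH_t-H_t^2-|A_t|^2$. Applying this to $g$ and to $\hat g$ gives
\[
R_{\hat g}=R_g+z\,(R_{g_r}-R_g)-2\ddot rH .
\]
Since $n\ge3$, there is $r_1>0$ with $\{r\le r_1\}\subset O$ such that
\begin{equation}\label{gain}
0\le\ddot r\le \frac{z}{4r},\quad r\le r_1\qquad\Longrightarrow\qquad R_{\hat g}\ge R_g+\frac{z}{2r^2}.
\end{equation}

\emph{The neck.} Let $\theta:\R\to[0,1]$ be smooth, zero exactly on $(-\infty,0]$, and equal to $1$ on $[1,\infty)$. For $\ep\ll r_1$, solve
\[
\ddot r=\theta(t/\ep)\,\frac{1-\dot r^2}{4r},\qquad r=\ep\ \text{ for }t\le0 .
\]
The solutions for different $\ep$ differ by scaling. For $t>0$ we have $0<\dot r<1$, and for $t\ge\ep$ we have $dz/dr=-z/(2r)$. So there are constants $c,c_0>0$, independent of $\ep$, with
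\[
z=c\sqrt{\ep/r}\le1-c_0\ \text{ for }r\ge2\ep,\qquad z\ge c_0\ \text{ for }r\le3\ep .
\]
For $r\ge2\ep$ we have $\hat g=(1-z)^{-1}dr^2+g_r$. In this formula we multiply $z$ by a fixed cut-off function, equal to $1$ for $r\le r_1/2$ and to $0$ for $r\ge r_1$.

Let $\chi$ be a fixed function of $r/\ep$, equal to $0$ for $r\le2\ep$ and to $1$ for $r\ge3\ep$. Let $\hat\sigma$ be the $\hat g$-trace free part of $\sigma$, and set
\[
\hat\Pi=\chi\hat\sigma+\tfrac1m\big(\chi\tau+(1-\chi)\tau_0\big)\hat g .
\]
For $2\ep\le r\le r_1/2$ we have $|\hat g-g|\le Cz$ and $|\nabla\hat g|\le Cz/r$. Also $z\ge c_0$ wherever $\chi\neq1$, and $\hat J=0$ for $r\le2\ep$. With \eqref{gain} it follows that, on $\{r\le r_1/2\}$,
\[
|\hat J|\le C\frac zr,\qquad 2\hat\rho\ge2\rho+\frac{z}{2r^2}-Cz ,
\]
where $C$ depends neither on $\ep$ nor on $r_1$. We fix $r_1$ so small that this implies \eqref{strict}. On $\{r_1/2\le r\le r_1\}$ the new data tend smoothly to $(g,\Pi)$ as $\ep\to0$. So \eqref{strict} holds there too when $\ep$ is small.

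\emph{The filling.} For $t\le0$ we have $\hat g=dt^2+g_\ep$ with $R_{g_\ep}>0$, and $\hat\Pi=\frac{\tau_0}{m}\hat g$. We keep this formula for $\hat\Pi$ on $Z$, so that $\hat J=0$ and $2\hat\rho=R_{\hat g}+\Theta_0$. It remains to extend $\hat g$ over $Z$ with $R_{\hat g}>-\Theta_0$. Recall from \cite{GL} that if $\gamma_s$, $s\in[0,1]$, is a path of metrics with $R>0$ on $\Sigma$, constant near its ends, then $dt^2+\gamma_{t/T}$ has $R>0$ for large $T$.

If $\Theta_0>0$, take a metric $g_Z$ on $Z$ with a product collar $dt^2+g_\ep$. For large $\ell$, the metric $\ell^2g_Z$ has $R>-\Theta_0$. We join its boundary to the neck by the path $s^2g_\ep$, $1\le s\le\ell$.

For a generalized connected sum, we may take the isomorphism of normal bundles to be isometric on the fibres. Use it and the exponential maps to pull the metric near $K_2$ back to a metric $g'$ near $K_1$. All the metrics $(1-s)g+sg'$ have the form $dr^2+g^s_r$ with the same $r$. Hence \eqref{tube} holds uniformly in $s$, and for small $\ep$ the path $g_\ep^s$ has positive scalar curvature. It joins the two necks.
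\end{proof}

\section{The constraints: approximate solutions}

Fix data $(g,\Pi)$. A \emph{wave} is a triple $(a,\phi,e)$ defined on a coordinate ball, where $a$ is a smooth function with compact support, $d\phi$ has no zero, and $e$ is a symmetric $2$-tensor with
\[
|e|=1,\qquad\tr e=0,\qquad e(\nabla\phi,\cdot)=0 .
\]
Such an $e$ exists because $m\ge3$. The \emph{source} of the wave is $a^2(1,d\phi/|d\phi|)$. It does not change when $\phi$ is multiplied by a positive constant. So, in a finite family of waves, we always arrange that $|d\phi_\nu|\neq|d\phi_{\nu'}|$ on $\supp a_\nu\cap\supp a_{\nu'}$ for $\nu\ne\nu'$. The symbol $\wto$ denotes convergence as $\la\to\infty$ in the sense of distributions, together with a locally uniform $L^\infty$ bound.

\begin{lemma}\label{average}
Let $\alpha_\nu,\beta_\nu$ be smooth functions supported in $\supp a_\nu$, and
\begin{equation}\label{hs}
h=\la^{-1}\sum\alpha_\nu\sin(\la\phi_\nu)e_\nu+h',\qquad s=\sum\beta_\nu\cos(\la\phi_\nu)e_\nu+s',
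\end{equation}
where $\nabla^ih'=O(\la^{i-2})$ for $i\le2$ and $\nabla^is'=O(\la^{i-1})$ for $i\le1$. Put $g'=g+h$ and $\Pi'=\Pi+s$. Then $\tr_{g'}\Pi'\to\tau$ uniformly, $d\tr_{g'}\Pi'\wto d\tau$, and
\begin{gather*}
R_{g'}\wto R_g-\tfrac18\sum\alpha_\nu^2|d\phi_\nu|^2,\qquad
|\Pi'|_{g'}^2\wto|\Pi|_g^2+\tfrac12\sum\beta_\nu^2,\\
\dv_{g'}\Pi'\wto\dv_g\Pi-\tfrac14\sum\alpha_\nu\beta_\nu\,d\phi_\nu .
\end{gather*}
\end{lemma}

\begin{proof}
We have $\cos(\la\phi_\nu)\wto0$ and $\cos^2(\la\phi_\nu)\wto\frac12$. Products involving two different phases tend weakly to zero, since $d(\phi_\nu\pm\phi_{\nu'})\ne0$. This gives the limit of $|\Pi'|^2$. The function $\tr_{g'}\Pi'-\tau$ is $O(\la^{-1})$ and has bounded gradient, which gives the claims on the trace.

We use the expansion \cite[Proposition 4]{BM}
\[
R_{g'}=R_g+\dv V-\tfrac14|\nabla h|^2+\tfrac12\nabla_ih_{jk}\nabla^jh^{ik}-\tfrac14|d\tr h|^2+O\big(|h|+|h||\nabla h|^2\big),
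\]
where $V^i=g'^{ik}g'^{jl}(\nabla_lh_{jk}-\nabla_kh_{jl})$. The conditions on $e_\nu$ give $V=O(\la^{-1})$ and $\nabla V=O(1)$, so $\dv V\wto0$. They also show that the last two quadratic terms have zero weak limit. Only $-\frac14|\nabla h|^2$ contributes.

Finally, in coordinates,
\[
(\dv_{g'}\Pi')_i=|g'|^{-1/2}\partial_j\big(|g'|^{1/2}\,\Pi'^{\,j}{}_i\big)-\tfrac12\Pi'^{jk}\partial_ig'_{jk}.
\]
The first term is bounded because $e_\nu(\nabla\phi_\nu,\cdot)=0$, and it tends weakly to the same expression for $(g,\Pi)$. The second term produces the stated correction.
\end{proof}

From now on we attach to a wave the amplitudes
\begin{equation}\label{ampl}
\beta_\nu=\sqrt2\,a_\nu,\qquad\alpha_\nu=2\beta_\nu/|d\phi_\nu| .
\end{equation}
Lemma \ref{average} then says that the waves subtract their sources:
\begin{equation}\label{dust}
\Phi(g+h,\Pi+s)\wto\Phi(g,\Pi)-\sum a_\nu^2\big(1,d\phi_\nu/|d\phi_\nu|\big).
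\end{equation}

\begin{lemma}\label{decomp}
Let $w$ be a smooth function with compact support, and $\eta$ a smooth $1$-form with $|\eta|\le\frac1{2m}$. Then $w^2(1,\eta)$ is the sum of the sources of finitely many waves supported in $\supp w$. At each point where $w\ne0$, the forms $a_\nu d\phi_\nu$ span the cotangent space.
\end{lemma}

\begin{proof}
Cover $\supp w$ by finitely many charts in which the coframe $\omega^i=dy^i/|dy^i|$ is almost orthonormal. In each of them $\eta=\sum\eta_i\omega^i$ with $|\eta_i|<1/m$. Take subordinate cut-off functions with $\sum\chi^2=1$ on $\supp w$. In each chart use the $2m$ waves with
\[
\phi=\pm y^i,\qquad a=\chi w\,\big(\tfrac1{2m}\pm\tfrac12\eta_i\big)^{1/2}.\qedhere
\]
\end{proof}

\section{The constraints: existence of solutions}

We work on a manifold $D$ in one of two settings.
\begin{itemize}
\item[(B)] $D$ is compact, and each of its components has nonempty boundary.
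\item[(G)] $\Lambda=0$, $\tau$ is constant, and each component of $D$ is closed, AE or AH.
\end{itemize}
Fix $p>m$. The unknown $v=(u-1,X)$ lies in $\mathcal X=W^{2,p}$, and the equations take values in $\mathcal Y=L^p$. On AE and AH ends these spaces carry the usual weights, with a positive decay rate in the range where the operators of the conformal method are Fredholm of index zero. Elements of the kernels then decay fast enough to integrate by parts. See \cite{Ba1,Lee} and \cite[Section 7]{IMP}. These properties are not affected by a conformal factor which tends to $1$ at such a rate.

\subsection{The linearized operator}

\begin{lemma}\label{inverse}
In setting {\rm(B)}, every operator
\[
P(f,Y)=\big(-b_m\Delta f+c_1f+c_2(Y,\nabla Y),\ \dv LY+c_3Y+c_4f\big),
\]
where the $c_i$ are smooth linear bundle maps, has a bounded right inverse $\mathcal Y\to\mathcal X$.
\end{lemma}

\begin{proof}
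The operator is strongly elliptic, so its Dirichlet problem is Fredholm. It is therefore enough to show that $P$ has dense range on $\mathcal X$: a right inverse is then obtained from the Dirichlet problem by adding a finite dimensional space.

Let $(f,Y)\in L^{p'}$ annihilate the range. Extend the coefficients to a slightly larger manifold, and extend $(f,Y)$ by zero. Then $P^*(f,Y)=0$ weakly, so $(f,Y)$ is smooth. The equations have the form
\[
\Delta f=O(f,Y),\qquad\Delta Y+(1-\tfrac2m)\nabla\dv Y=O(Y,f,\nabla f),
\]
with smooth linear right hand sides. Take the gradient of the first and the divergence of the second. We find that $\Psi=(f,\nabla f,Y,\dv Y)$ satisfies $|\Delta\Psi|\le C(|\Psi|+|\nabla\Psi|)$. Since $\Psi$ vanishes on an open subset of each component, $\Psi=0$ by unique continuation \cite{Ar}.
\end{proof}

\subsection{From matter to waves}

\begin{prop}\label{convert}
Let $x=(g,\Pi)$ be data on $D$ with $\Phi(x)=w^2(1,\eta)$, where $w,\eta$ are as in Lemma \ref{decomp} and $\Gamma=\supp w$ lies in the interior of $D$. In setting {\rm(G)}, assume that $w\not\equiv0$ on each component. Then for large $\la$ there are vacuum data $x_\la$ on the interior of $D$, with the same mean curvature function as $x$, which tend to $x$ in $C^\infty_{loc}$ outside $\Gamma$. Outside $\Gamma$ they have the form \eqref{york} with $S=\sigma+LX$ and $(u-1,X)\in\mathcal X$.
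\end{prop}

\begin{proof}
Take the waves of Lemma \ref{decomp}, and define $h,s$ by \eqref{hs} and \eqref{ampl} with $h'=s'=0$. Let $g_\la=g+h$, and let $S_\la(X)$ be the $g_\la$-trace free part of $\sigma+s+\mathcal L_Xg_\la$. Denote by $\cE_\la(v)$ the right hand side of \eqref{lich} for the metric $g_\la$ and the tensor $S_\la(X)$. We must solve $\cE_\la(v)=0$.

\smallskip
\emph{Step 1: the limit equation.} We have
\[
\mathcal L_Xh=\sum\alpha_\nu X(\phi_\nu)\cos(\la\phi_\nu)e_\nu+\la^{-1}O(X,\nabla X).
\]
So $S_\la(X)-\sigma-LX$ has the form of $s$ in \eqref{hs}, with $\beta_\nu$ replaced by $\beta_\nu^X=\beta_\nu+\alpha_\nu X(\phi_\nu)$. As in Lemma \ref{average}, all the terms of order $\la$ in $\cE_\la$ cancel. Thus $\cE_\la$ is a semilinear operator whose principal coefficients converge uniformly. Its lower order part is a finite sum of fixed smooth functions of $(v,\nabla v)$, multiplied by coefficients. Up to $O(\la^{-1})$, these coefficients are trigonometric polynomials of degree at most two in the $\la\phi_\nu$, so they have smooth limits in the sense $\wto$. By Lemma \ref{average}, the two components of the limit operator $\cE_\infty$ are
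\begin{gather*}
-b_m\Delta u+\Big(R_g-\tfrac18\sum\alpha_\nu^2|d\phi_\nu|^2\Big)u+\Theta u^q-\Big(|\sigma+LX|^2+\tfrac12\sum(\beta_\nu^X)^2\Big)u^{-q-2},\\
\dv(\sigma+LX)-\tfrac14\sum\alpha_\nu\beta_\nu^X\,d\phi_\nu-\tfrac{m-1}{m}u^{q+1}d\tau .
\end{gather*}
We have $\cE_\la=\cE_\infty$ outside $\Gamma$, and $\cE_\infty(0)=0$ by the choice of the waves.

The operator $P=D\cE_\infty(0)$ has a bounded right inverse $G$. In setting (B) this is Lemma \ref{inverse}. In setting (G), $P$ is triangular with diagonal entries
\begin{gather*}
-b_m\Delta+(q-1)\Theta+(q+3)\Big(|\sigma|^2+\tfrac12\sum\beta_\nu^2\Big),\\
X\mapsto\dv LX-\tfrac14\sum\alpha_\nu^2X(\phi_\nu)\,d\phi_\nu .
\end{gather*}
The first is injective by the maximum principle. If $X$ is in the kernel of the second, integration by parts gives $LX=0$ and $\alpha_\nu X(\phi_\nu)=0$ for all $\nu$. Then $X$ is a conformal Killing field which vanishes on the open set $\{w\ne0\}$, so $X=0$. Hence $P$ is an isomorphism.

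\smallskip
\emph{Step 2: a small error.} The error $\cE_\la(0)$ is supported in $\Gamma$ and tends weakly to zero. Let $\chi$ have compact support and equal $1$ near $\Gamma$, and set $v_\la=-\chi G\cE_\la(0)$. Then $v_\la$ is bounded in $\mathcal X$. It tends to zero in $C^1$, because the embedding $W^{2,p}\subset C^1$ is locally compact. Consequently
\[
\cE_\la(v_\la)=\cE_\la(0)+Pv_\la+o(1)=o(1)\quad\text{in }\mathcal Y .
\]

\emph{Step 3: a uniform inverse.} In operator norm, $D\cE_\la(v_\la)=P+B_\la+o(1)$. Here $B_\la$ is a first order operator whose coefficients are supported in $\Gamma$ and tend to zero in the sense $\wto$. The operators $T_\la=B_\la G$ are uniformly bounded on $\mathcal Y$, and we claim that $\|T_\la^2\|\to0$.

Indeed, let $f_\la$ be a bounded sequence in $\mathcal Y$. Then $Gf_\la$ is precompact in $C^1$ near $\Gamma$, so $T_\la f_\la$ tends weakly to zero in $\mathcal Y$. Hence $GT_\la f_\la\to0$ in $C^1$ near $\Gamma$, and $T_\la^2f_\la\to0$ in $\mathcal Y$. This proves the claim. It follows that $I+T_\la$ has the uniformly bounded inverse $(I-T_\la)(I-T_\la^2)^{-1}$.

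The map $f\mapsto\cE_\la(v_\la+Gf)$ has differential $I+T_\la+o(1)$ at $0$, and uniformly bounded second differential near $0$. By Step 2 and the contraction principle, it has a zero which tends to $0$ in $\mathcal Y$. The corresponding $v$ is smooth in the interior and tends to zero in $C^1_{loc}$. Outside $\Gamma$ it solves a fixed elliptic system, so it tends to zero there in $C^\infty_{loc}$.
\end{proof}

\subsection{Gluing near the submanifold}

\begin{prop}\label{local}
In the situation of Theorem \ref{T1}, let $V$ be a relatively compact open tubular neighborhood of $K$. Then $V_Z$ carries vacuum data which converge to $x$ in $C^\infty_{loc}(V\setminus K)$.
\end{prop}

\begin{proof}
Let $f$ be a cut-off function equal to $1$ near $K$, supported in a small neighborhood of $K$. On a closed tube containing $\overline V$ in its interior, we set the right hand side of \eqref{lich}, with $S=\sigma+LX$, equal to $(2\delta^2f^2,0)$. By Lemma \ref{inverse} and the implicit function theorem, this has a solution for small $\delta$. We obtain data $x_\delta$ on $\overline V$ with
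\begin{equation}\label{bump}
\Phi(x_\delta)=(\delta^2f^2u^{-q},0),\qquad x_\delta\to x\ \text{ smoothly as }\delta\to0 .
\end{equation}
Apply Proposition \ref{surgery} to $x_\delta$, with $O$ the interior of $\{f=1\}$ and $\tau_0$ large. The new data satisfy $\Phi=w^2(1,\eta)$. Here $(w,\eta)=(\hat\rho^{1/2},\hat J/\hat\rho)$ on $O_Z$ and $(w,\eta)=(\delta fu^{-q/2},0)$ elsewhere, and both $w$ and $\eta$ are smooth. Proposition \ref{convert} in setting (B) gives vacuum data on $V_Z$ as close as we like to $x_\delta$ away from $\supp f\cup Z$. We let $\supp f$ shrink to $K$ and take a diagonal sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume that each component of $M$ meets $K$. We first obtain \eqref{bump} on all of $M$, without changing $\tau$. Take $X=0$ and solve the first equation only. Its linearization is $-b_m\Delta+(q-1)\Theta+(q+3)|\sigma|^2$, which is invertible except on a closed component with $\Pi=0$. On such a component $R_g=0$ and $\Ric\not\equiv0$. The scalar curvature map is then a submersion at $g$ \cite{FM}, so we can solve $R=2\delta^2f^2$ directly, keeping $\Pi=0$.

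Now apply Proposition \ref{surgery} with $\tau_0=\tau$, and then Proposition \ref{convert} in setting (G) on $D=M_Z$. Both steps preserve $\tau$. The ends are only modified by \eqref{york}, with $u-1$ and $X$ decaying. A diagonal sequence concludes the proof.
\end{proof}

\section{Localized gluing}

We use the local deformation theorem modulo the cokernel, due to Corvino and Schoen \cite{CS} and Chru\'sciel and Delay \cite{CD}. For the uniform version in all dimensions, see the treatment of the projected operator in \cite[Section 6]{CH}.

\begin{teor}[\cite{CS,CD,CH}]\label{deform}
Let $x$ be vacuum data on a compact connected smooth domain $A$, with space of KIDs $\cK$. Let $\Gamma$ be a compact set and $B$ a ball, both in the interior of $A$, and let $\ell\ge2$. There are $\ell'$ and $C$ with the following property. To all smooth data $x'$ close to $x$ in $C^{\ell'}$, with $\Phi(x')$ supported in $\Gamma$, one can assign a smooth $y(x')$, vanishing to infinite order on $\partial A$, such that
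\begin{enumerate}
\item $\|y(x')\|_{C^\ell}\le C\|\Phi(x')\|_{C^{\ell'}}$, and $y(x')\in C^2$ depends continuously on $x'\in C^\infty$;
\item $\Phi(x'+y(x'))$ is supported in $B$, and it vanishes if it is orthogonal to $\cK$ for \eqref{pairing}.
\end{enumerate}
\end{teor}

In the references, (2) is expressed by saying that the error lies in $\zeta\cK$, for a chosen bump function $\zeta$. We also recall that KIDs satisfy a second order linear ODE along geodesics \cite[Section 2.3]{CH}. On a connected set they are determined by their $1$-jet at one point, and they extend smoothly to a smooth boundary.

\begin{prop}\label{reglue}
Let $x$ and $A$ be as above, with no causal KID on $A$. Let $x_j\to x$ in $C^\infty(A)$, with all $\Phi(x_j)$ supported in a fixed compact subset of the interior. Given $\ell\ge2$ and $\epsilon>0$, for all large $j$ there is a smooth $y$, vanishing to infinite order on $\partial A$, with $\Phi(x_j+y)=0$ and $\|y\|_{C^\ell}<\epsilon$.
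\end{prop}

\begin{proof}
Write $\Phi(x+y)=Py+Q(y)+O(\|y\|_{C^2}^3)$, with $P$ linear and $Q$ quadratic. Through \eqref{pairing}, the source of a wave in the interior of $A$ defines an element of $\cK^*$, which we call its charge.

\smallskip
\emph{Step 1: every element of $\cK^*$ is a finite sum of charges.} These sums form a convex cone. If the cone were not $\cK^*$, some nontrivial KID would satisfy $\int a^2(N+Y(\phi)/|d\phi|)\ge0$ for all waves. Concentrating $a$ at a point gives $N\ge|Y|$, which is excluded.

Choose a basis of $\cK^*$, and write each basis vector and its opposite as a sum of charges. This gives a finite family of waves. It also gives continuous functions $t_\nu(b)$ on the closed unit ball of $\cK^*$ such that the waves with amplitudes $t_\nu(b)a_\nu$ have total charge $b$.

\smallskip
\emph{Step 2: almost linearized solutions.} For each wave, consider
\[
y_{\nu,\la}=\mathrm{Re}\Big(e^{i\la\phi_\nu}\sum_{k=0}^{k_0}\la^{-k}(\la^{-1}h_k,\ s_k)\Big),\qquad (h_0,s_0)=(-i\alpha_\nu e_\nu,\ \beta_\nu e_\nu).
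\]
In $Py_{\nu,\la}$, the coefficient of $\la^{1-k}e^{i\la\phi_\nu}$ is
\[
\Big(\tfrac12\big(|d\phi_\nu|^2\tr h_k-h_k(\nabla\phi_\nu,\nabla\phi_\nu)\big),\ \ i\big(s_k(\nabla\phi_\nu,\cdot)-(\tr s_k)\,d\phi_\nu\big)\Big)
\]
plus terms which involve only lower values of $k$. The displayed map is onto, and it vanishes on $(h_0,s_0)$. So we can choose $(h_k,s_k)$ recursively, with support in $\supp a_\nu$, to cancel these coefficients. For $k_0$ large, $y_\la(b)=\sum t_\nu(b)y_{\nu,\la}$ then satisfies
\[
\|Py_\la(b)\|_{C^{\ell'}}\le C\la^{-3},\qquad\|y_\la(b)\|_{C^2}\le C\la^2 .
\]
Here $\ell'$ is given by Theorem \ref{deform}, where $\Gamma$ contains the supports of the waves and of the $\Phi(x_j)$.

Every term of $\Phi(x+y_\la)$ of degree at least three in $y_\la$ is $O(\la^{-1})$. Indeed, it is a bounded term multiplied by an undifferentiated metric perturbation. Hence $Q(y_\la)=\Phi(x+y_\la)+O(\la^{-1})$, and by \eqref{dust} the image of $Q(y_\la(b))$ in $\cK^*$ tends to $-b$. The convergence is uniform in $b$, since this image is a quadratic form in the finitely many $t_\nu$.

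\smallskip
\emph{Step 3: the fixed point.} Let $x'=x_j+\delta y_\la(b)$ and $y'=y(x')$. We will take $\la$ large, then $\delta$ small, then $j$ large. By Theorem \ref{deform},
\[
\|y'\|_{C^\ell}\le C\delta\la^{-3}+C_\la\delta^2+o(1)\qquad(j\to\infty).
\]
Let $\kappa(b)\in\cK^*$ be the image of $\delta^{-2}\Phi(x'+y')$; it is continuous in $b$. The term $P(\delta y_\la+y')$ is orthogonal to $\cK$, by integration by parts. Expanding about $x$, we find that $\kappa(b)$ differs from the image of $Q(y_\la(b))$ by at most $C\la^{-1}+C_\la\delta+o(1)$. So we can arrange that $|\kappa(b)+b|<1$ on the unit ball, and that $y=\delta y_\la(b)+y'$ has $C^\ell$ norm less than $\epsilon$. By Brouwer's theorem $\kappa$ has a zero. There $\Phi(x_j+y)=0$, by Theorem \ref{deform}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Apply Proposition \ref{local} in a tube $V$ with $\overline V\subset U$. Interpolate between the resulting data and $x$, with a fixed cut-off function in a shell around $K$. This gives data $x_j$ on $M_Z$ which equal $x$ outside $V$, are vacuum outside the shell, and tend to $x$ in $C^\infty_{loc}(M\setminus K)$.

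Let $U'$ be a component of $U$ which meets $K$. The set $U'\setminus K$ is connected, and we claim that every KID on it extends to $U'$. Take a small convex ball around a point of $K$, and a point $o\notin K$ in it. Solving the ODE along the geodesics from $o$ gives a smooth pair on the ball. It agrees with the KID at all points whose segment from $o$ misses $K$, and these points are dense. This proves the claim. In particular $U'\setminus K$ has no causal KID.

Exhaust $U'\setminus K$ by compact connected smooth domains. Their spaces of KIDs decrease and have finite dimension. The causal KIDs of unit norm form a decreasing sequence of compact sets with empty intersection. So one of these domains, $A$, has no causal KID and contains in its interior the part of the shell lying in $U'$. Proposition \ref{reglue} corrects $x_j$ on $A$. We do this for each $U'$ and take a diagonal sequence in $\ell$ and $\epsilon$.
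\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
Let $E$ be a normal disc bundle of $K_1\cong K_2$, with both copies embedded in $U$. The generalized connected sum is the new boundary component obtained by attaching $E\times[-1,1]$ to $M\times[0,1]$ along $E\times\{\pm1\}$. A proper Morse function, bounded below, gives a locally finite sequence of handles of $K_1$. The part of $E\times[-1,1]$ over a handle of index $k$ is a handle of index $k+1$. So the sum is obtained by a locally finite sequence of surgeries on spheres $S_1,S_2,\dots$ of codimension at least three.

Choose a locally finite family of disjoint balls in $U$, outside the two copies of $E$, one for each component of each $S_i$. Join each component to its ball by an arc. Let $U_i$ be a thin neighborhood of $S_i$, its arcs and its balls. We can arrange that the $U_i$ are locally finite and that each misses the balls of the others. We apply Theorem \ref{T3} to $S_1,S_2,\dots$ in turn. At step $i$ the data on the balls of $U_i$ are still the original ones, so no component of $U_i$ carries a causal KID. On each compact set the process stops after finitely many steps.
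\end{proof}

\section{Data with a causal KID}

The next result is a theorem of Lichnerowicz type in which the Killing field is allowed to be null. The Bochner argument in Step 2 is familiar for quasi-Einstein metrics \cite{Ca}.

\begin{prop}\label{rigid}
Suppose that vacuum data on a closed connected manifold $M$ have a causal KID. Then $\Lambda=0$, and the maximal development is $(\R\times M_0,-dt^2+g_0)$, where $(M_0,g_0)$ is closed and Ricci flat.
\end{prop}

\begin{proof}
At a zero of $N$ we would have $dN=0$, and $|Y|\le N$ would force the whole $1$-jet of the KID to vanish. So $N>0$. Consider the Killing development \cite{BC}. It is a metric $\gamma$ on $\R\times M$ which induces the data on each slice, has $\Ric=\frac{2\Lambda}{m-1}\gamma$, and has the future causal Killing field $\xi=\partial_t$. The slices are Cauchy surfaces, since $M$ is compact. We identify $\xi$ with its dual form and write $\xi=Nn+Y$, where $n=-N\nabla t$. For every $\xi$-invariant vector field $V$, the divergence theorem on $[0,1]\times M$ gives
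\begin{equation}\label{divthm}
\int_M(\dv_\gamma V)\,N\,dvol_g=0 .
\end{equation}

\emph{Step 1: $\gamma(\xi,\xi)$ is constant.} The form $F=d\xi$ satisfies $\nabla^aF_{ab}=-\frac{4\Lambda}{m-1}\xi_b$ and $\iota_\xi F=-d\,\gamma(\xi,\xi)$. Taking $V^a=F^{ab}\nabla_bt$ in \eqref{divthm} gives $\Lambda=0$. So $F$ is divergence free, and its Maxwell tensor $T_{ab}=F_{ac}F_b{}^c-\frac14F_{cd}F^{cd}\gamma_{ab}$ satisfies
\[
T(\xi,\nabla t)=-\nabla_c\Big(\gamma(\xi,\xi)F^{bc}\nabla_bt+\tfrac12F^{cd}\xi_d\Big).
\]
Hence $\int_MT(\xi,n)\,dvol_g=0$. Let $E=F(n,\cdot)$, and let $F'$ be the restriction of $F$ to the slice. With tensor norms,
\[
4N\,T(\xi,n)=|NF'+Y\wedge E|^2+2(N^2-|Y|^2)|E|^2+2\langle Y,E\rangle^2 .
\]
All three terms must vanish. Therefore $F=-N^{-1}\xi\wedge E$ and $\iota_\xi F=0$. So either $\xi$ is everywhere timelike, or it is everywhere null with $\xi\wedge d\xi=0$.

\smallskip
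\emph{Step 2: in the null case, $d\xi=0$.} Locally $\xi=e^{2\phi}du$, and there are coordinates $(u,v,y)$ with $\xi=\partial_v$ and
\[
\gamma=2e^{2\phi}du\,dv+c\,du^2+2c_i\,du\,dy^i+\bar g_{ij}\,dy^idy^j ,
\]
all coefficients being independent of $v$. Substitute $(u_0+\epsilon u,\,v/\epsilon)$ for $(u,v)$ and let $\epsilon\to0$. We see that the warped product $2e^{2\phi}du\,dv+\bar g$, with coefficients frozen at $u_0$, is Ricci flat. For the metric $\bar g$ this means
\[
\Ric=2(\nabla^2\phi+d\phi\otimes d\phi),\qquad\Delta\phi+2|\nabla\phi|^2=0 .
\]
By Bochner's formula, $\psi=|\nabla\phi|^2_{\bar g}$ satisfies
\[
\tfrac12\Delta\psi=|\nabla^2\phi|^2-\langle\nabla\phi,\nabla\psi\rangle+2\psi^2 .
\]
The equation $d\xi=2d\phi\wedge\xi$ determines $d\phi$ modulo $\xi$. So $\psi=\gamma(d\phi,d\phi)$ is a globally defined invariant function, and it attains its maximum. At that point $\psi^2\le0$. Hence $\psi=0$ and $d\xi=0$.

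\smallskip
\emph{Step 3: any orbit of $\xi$ is joined to any other by a future timelike curve.} If $\xi$ is timelike, lift any path in $M$ with $\dot t$ large. If $\xi$ is null, it descends to a closed $1$-form without zeros on $M$. A path on which this form is negative has a future timelike lift, again with $\dot t$ large. The flow of a vector field on which the form equals $-1$ identifies the universal cover of $M$ with a product $\mathcal F\times\R$, where $\mathcal F$ is connected and the form is $-ds$. The form is not exact on $M$, so $s$ is unbounded above on the lifts of any point. Any two points of $M$ are therefore joined by a path of the required kind.

Fix a point $o$. By compactness, $I^+(o)$ contains $\{t\ge t_0\}$ for some $t_0$, and similarly for the past. Thus the complement of $I^+(o)\cup I^-(o)$ is compact. Bartnik's theorem \cite[Theorem 4.1]{Ba2} states that a globally hyperbolic spacetime with compact Cauchy surfaces, satisfying the timelike convergence condition and containing such a point, has a smooth CMC Cauchy surface. Call it $(M_0,g_0,\Pi_0)$.

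The flow of $\xi$ preserves the mean curvature, so the lapse $N_0>0$ of $\xi$ on $M_0$ satisfies $\Delta N_0=|\Pi_0|^2N_0$. Hence $\Pi_0=0$ and $N_0$ is constant. The KID equation $\nabla^2N_0=N_0\Ric$ then shows that $g_0$ is Ricci flat. The product is a geodesically complete development of $M_0$, so it is the maximal one.
\end{proof}

\begin{cor}\label{dense}
All vacuum data on a closed connected manifold are $C^\infty$ limits of vacuum data without causal KIDs.
\end{cor}

\begin{proof}
We may assume that we are in the situation of Proposition \ref{rigid}. The space of transverse trace free tensors on $(M_0,g_0)$ has infinite dimension \cite{BEM}. Choose such a tensor $\sigma_0$ for which $|\sigma_0|^2$ has mean value $\frac{m-1}{m}$. In \eqref{york} take $S=\epsilon\sigma_0$, $\tau=\epsilon$ and $u=c+\epsilon^2f$, where $c$ is a constant and $\int f=0$. The constraints become
\[
-b_m\Delta f=|\sigma_0|^2u^{-q-2}-\tfrac{m-1}{m}u^q .
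\]
For $\epsilon=0$ there is a solution with $c=1$, and the linearization in $(c,f)$ is invertible there. So we obtain vacuum data of mean curvature $\epsilon$ which tend smoothly to $(g_0,0)$.

By Cauchy stability \cite{Ri}, their developments contain Cauchy surfaces whose data tend smoothly to the given data on $M$. These developments are not products when $\epsilon\neq0$, because $\int N\tau=0$ on every closed spacelike hypersurface of a product, $N>0$ being the lapse of $\partial_t$. By Proposition \ref{rigid} the new data have no causal KID.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Corollary \ref{dense} and a diagonal argument, we may assume that no closed component meeting $K$ has a causal KID. Construct $x_j$ as in the proof of Theorem \ref{T3}. On the components without causal KIDs, correct $x_j$ as in that proof.

It remains to treat a non compact component $M'$. Fix a compact set $C$ containing $\overline V$. In $M'\setminus C$, choose a closed ball $B$ and a properly embedded ray leaving $B$. Apply Theorem \ref{deform} on a connected domain of $M'\setminus K$ whose interior contains $B$ and the part of the shell lying in $M'$. For large $j$ this gives data which are vacuum outside $B$ and as close as we like to $x$ away from $K$. The complement in $M'$ of the ball and the ray is diffeomorphic to $M'$, by a map equal to the identity on $C$. We pull the data back by this map, and let $C$ exhaust $M$.
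\end{proof}

\section{Codimension two}

We use a Dirac eigenvalue bound for fill-ins, of the kind found by Hijazi, Montiel and Zhang \cite{HMZ} and adapted to initial data by Raulot \cite{Ra}. We include the short argument for the rough bound that we need.

\begin{proof}[Proof of Theorem \ref{T5}]
Suppose that a gluing exists. For small $r$, let $D_r\cong\Sigma_1\times[0,1]$ be the neck bounded by the two hypersurfaces at distance $r$ from $K_1$ and $K_2$. After passing to a finite cover of the neck, we may assume that $K_1$ is spin and that its normal bundle is oriented. Then $T\Sigma_1$ is the sum of the pull-back of $TK_1$ and a trivial line. We give $D_r$ the spin structure pulled back from $K_1$, which is periodic along the circle fibres. Let $D=D_r\times S^2$, with $\Pi$ extended by zero and with a fixed round metric on $S^2$ of scalar curvature greater than $-2\Lambda$. Any vacuum data on $D_r$ give data on $D$ which satisfy $\rho>0$ and $J=0$ for zero cosmological constant.

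For the original data, $\Pi$ is bounded on $\partial D$, and the outward mean curvature is $H=1/r+O(1)$. Scaled by $1/r$, the boundary converges locally to the flat manifold $\R^m\times S^1$. With our spin structure this limit has a parallel spinor. Cutting it off on a large ball, we see that for small $r$ the Dirac operator of $\partial D$ has an eigenvalue in $(-\mu,\mu)$, where $\mu=1/(4r)$. Fix $r$ so small that in addition $\frac12H-C_m|\Pi|>\mu$ on $\partial D$, with $C_m$ as below. Both properties persist for the glued data far enough in the sequence, and we use these data from now on.

Let $\mathcal D$ be the Dirac--Witten operator of $D$, which is formally self-adjoint. Since $\rho>|J|$, Witten's identity (see \cite{BaC}) gives, for every smooth spinor $\psi\not\equiv0$,
\begin{equation}\label{witten}
\int_D|\mathcal D\psi|^2>\int_{\partial D}\langle\psi,\mathcal A\psi\rangle+\big(\tfrac12H-C_m|\Pi|\big)|\psi|^2 .
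\end{equation}
Here $C_m$ is a dimensional constant. The operator $\mathcal A$ is a sum of copies of plus or minus the Dirac operator of $\partial D$, and it anticommutes with Clifford multiplication by the normal.

Require $\psi|_{\partial D}$ to lie in the spectral subspace $\{\mathcal A\ge-\mu\}$, or else in $\{\mathcal A>\mu\}$. These two boundary conditions are elliptic and adjoint to each other, so their indices are opposite. The indices differ by the dimension of the spectral subspace of $[-\mu,\mu]$, which is positive; see \cite{BB} for these facts. Hence the first problem has positive index, and so it has a nontrivial solution of $\mathcal D\psi=0$. For this $\psi$ the right hand side of \eqref{witten} is nonnegative, a contradiction.
\end{proof}

\section{Concluding remarks}

In codimension at least three, the gluing of vacuum data along compact submanifolds requires no hypothesis, and in codimension two it can fail for all data. We mention three questions that our results leave open.

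1) The absence of causal KIDs is sufficient for localization, but it is not necessary: Theorem \ref{T1} applies to a flat torus, with $U=M$. We do not have an exact criterion. It would be natural to prove that a causal KID obstructs gluing localized in a sufficiently small neighborhood of a point.

2) Suppose that a non compact component has a causal KID and is not covered by Theorem \ref{T2}. Our proof then does not preserve completeness, and we do not know whether this can always be achieved.

3) In codimension two and dimension at least six, Theorem \ref{T5} leaves out the submanifolds with no finite spin cover.

\end{document}
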